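# Universal spectral form factor beyond the ramp for local many-body dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral form factor $K(t)$ of time-reversal-invariant Floquet systems with $L$ sites of dimension $q$ and Hilbert space dimension $N=q^L$. The dynamics is arbitrary, apart from a kick by a local random circuit of constant depth. For $8L\le t\le\frac12q^{1/12}$ we prove that $K(t)$ equals the form factor of the circular orthogonal or symplectic ensemble up to a correction of order $N^{-3}$, which we compute. This establishes the quadratic, cubic and quartic terms of the universal expansion in $\tau=t/N$ for a spatially extended system, with errors uniform in its size. For the plain two-layer circuit we recover all orders of that expansion.

*Introduction:* The level correlations of a chaotic quantum system are expected to depend only on its behavior under time reversal $\mathcal T$ [1]. For a Floquet operator $U$ of dimension $N$ they are measured by the form factor $K(t)=\mathbb E\,|\mathrm{tr}\,U^t|^2$, where $\mathbb E$ denotes an ensemble average. Let $\mathcal T^2=\eta=\pm1$. The circular orthogonal ($\eta=1$) and symplectic ($\eta=-1$) ensembles give [2]

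$$
K_\eta(t)=2t-\sum_{m=1}^t\frac{2t}{\eta N+2m-1},\qquad 1\le t<N/2, \tag{1}
$$

with both members of each Kramers pair counted. At fixed $\tau=t/N$, the ratio $K_\eta/N$ tends to

$$
2\tau-\tau\ln(1+2\eta\tau)=2\tau-2\eta\tau^2+2\tau^3-\tfrac83\eta\tau^4+\dots \tag{2}
$$

Periodic-orbit theory has accounted for this series term by term. Berry obtained the linear term, or ramp [3], and Sieber and Richter the quadratic one [4]. Heusler, Müller, Braun and Haake found the five families of orbit pairs behind the cubic term [5]. All orders, and times beyond the Heisenberg time, followed in [6]. These derivations assume that all other orbit pairs average out, and they keep the number of freedoms fixed.

Much less is known for extended systems with local interactions. The ramp was derived for random circuits at $q\to\infty$ [7], and proved for dual-unitary circuits at $L\to\infty$ [8]. A field theory for circuits without time-reversal symmetry was given in [9]. The ramp was recently obtained from periodic orbits of coupled maps, with the treatment of encounters left as an open problem [10]. The quadratic term was reached in [11,12] within the random phase approximation, which gives each of the $N$ basis states an independent phase and thereby gives up locality. To our knowledge, no term beyond the ramp has been derived with a controlled error for a local many-body system.

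The obstacle is one of scale. A shallow circuit imitates a random matrix only up to relative errors that are fixed powers of $1/q$ [13], whereas the cubic term has relative size $t^2/q^{2L}$. All intervening orders in $1/q$ must cancel before that term becomes visible. We shall prove that they do. No semiclassical or random phase assumption is used.

*Dynamics and results:* Each site $x=1,\dots,L$, with $L\ge2$, carries $\mathbb C^q$ and a matrix $J_x$. This is either the unit matrix or, for even $q$, the symplectic unit. Put $J=\bigotimes_xJ_x$, so that $J^T=J^{-1}=\eta J$ for a sign $\eta$. The dual of an operator is $O^R=JO^TJ^{-1}$, and time-reversal invariance means $O^R=O$.

Let $\mathcal A$ and $\mathcal B$ be two partitions of the sites into groups, called gates. Form a graph whose vertices are the gates and in which each site is an edge, joining the two gates that contain it. We require only that this graph be connected. Chains, rings and lattices of any dimension are all admitted.

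Every gate receives an independent Haar-distributed unitary. These form two layers $V_{\mathcal A}$ and $V_{\mathcal B}$, and the Floquet operator is

$$
U=F\,V^RF'\,V,\qquad V=V_{\mathcal B}V_{\mathcal A}. \tag{3}
$$

Here $F=F^R$ and $F'=F'^R$ are arbitrary fixed unitaries. For instance, $F$ may be generated by any time-reversal-invariant Hamiltonian. For $F=F'=1$, $U$ is conjugate to $(V_{\mathcal A}V_{\mathcal A}^R)(V_{\mathcal B}^RV_{\mathcal B})$, the usual two-layer circuit with gates from the circular ensembles.

**Result I.** Put $\delta_k=8\,(22Lk^5/q)^k$. If $44Lt^5\le q$, then

$$
K(t)=K_\eta(t)-4\eta\,\Gamma(t)\,\frac{t^2}{N^3}+O\!\left(\frac{Lt^3}{qN^4}\right)+O(\delta_t), \tag{4}
$$

$$
\Gamma(t)=\sum_{k=1}^{t-1}\big[K(k)-K_\eta(k)\big]=O(L/q).
$$

All implied constants are absolute. In particular they do not depend on $L$, the geometry, $F$ or $F'$.

For $8L\le t\le\frac12q^{1/12}$ we have $\delta_t\le8q^{-t/2}\le8N^{-4}$. Expanding (1) then gives

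$$
\frac{K(t)}N=2\tau-2\eta\tau^2+2\tau^3-\frac83\eta\tau^4\big[1+O(t^{-2})\big]. \tag{5}
$$

This window allows $L\to\infty$ with $O(\log L)$ qubits per site.

**Result II.** Let $F=F'=1$, fix the two partitions and the type of each $J_x$, and expand $K(t)=\sum_{s\ge0}c_s(t)q^{-s}$ for large $q$. For $s\le3L$ and $t>s$, the coefficient $c_s(t)$ is exactly that of $K_\eta(t)$. For every $s$, as $t\to\infty$,

$$
c_s(t)=\kappa_{s/L}\,t^{s/L+1}+O(t^{s/L-1}). \tag{6}
$$

Here $\kappa_0=2$, $\kappa_n=(-2\eta)^n/n$ for integers $n\ge1$, and $\kappa_\nu=0$ for non-integer $\nu$. The leading terms thus reproduce the whole series (2).

*Decomposition by degree:* From now on we assume $44Lt^5\le q$. The operators $F,F'$ have self-dual unitary square roots $G,G'$, which can be taken as polynomials in $F,F'$. Hence $U$ is conjugate to

$$
S=W^RW,\qquad W=G'VG .
$$

If $W$ is instead Haar-distributed on $U(N)$, then $S$ belongs to the circular ensemble. We write $\mathbb E_\eta$ for that average.

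Put $P_m=\mathrm{tr}\,S^m$, so that $P_{-m}=\bar P_m$ and $P_0=N$. For a partition $\lambda$ let $P_\lambda=\prod_iP_{\lambda_i}$. Let $\mathcal V_k$ be the span of the monomials $P_\lambda\bar P_\mu$ with $|\lambda|=|\mu|=k$, which we say have degree $k$. Monomials of degree at most $t$ are linearly independent on the circular ensemble. Indeed, there are more than $2t$ distinct eigenphases, and the Jacobian of $P_{\pm1},\dots,P_{\pm t}$ is of Vandermonde type.

For $X\in\mathcal V_k$, let $h(X)$ be the unique polynomial that differs from $X$ by terms of lower degree and is orthogonal under $\mathbb E_\eta$ to all polynomials of lower degree. With $X_k=P_k\bar P_k$ we can write

$$
|P_t|^2=K_\eta(t)+\sum_{k=1}^{t-1}h(Y_k)+h(X_t),\qquad Y_k\in\mathcal V_k. \tag{7}
$$

The $Y_k$ depend only on $N$, $t$ and $\eta$.

The proof has two independent parts. We first show that the circuit nearly annihilates polynomials of high degree:

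$$
|\mathbb E\,h(P_\lambda\bar P_\mu)|\le\delta_k,\qquad 1\le|\lambda|=|\mu|=k\le t. \tag{8}
$$

We then show that the coefficients $Y_k$ start at order $N^{-3}$.

*Traceless tensors:* The use of traceless tensors to remove the leading pairings from unitary integrals is due to Magee and to Magee and de la Salle [14], who studied words in random unitaries. We adapt it to pairings that vary from gate to gate, as in [7].

Let $\rho(W)=W^{\otimes2k}\otimes\bar W^{\otimes2k}$ act on $2k$ forward and $2k$ backward copies of $\mathbb C^N$, called slots. A pairing $p$ of the $4k$ slots defines a vector $|p\rangle$, up to sign, as follows.

- Two slots of the same kind are joined by $\sum_{a,b}J_{ab}|a\rangle|b\rangle$.
- A forward and a backward slot are joined by the "cup" $\sum_a|a\rangle|a\rangle$.

The number of cups is even, and we call it $2c(p)$. A vector is traceless if it is orthogonal to every vector having a cup as a tensor factor. Cups are invariant under $\rho(W)$, so tracelessness is preserved.

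Fix a pairing $\Omega$ without cups. We have $W^TJW=JS$, the complex conjugate of this matrix is $S^{-1}J$, and $J^2=\eta$. Therefore

$$
\langle\Omega|\rho(W)|p\rangle=\pm\prod_{\rm loops}\mathrm{tr}\,S^{\,r-r'}. \tag{9}
$$

The loops are those formed by $\Omega$ and $p$, and $r,r'$ count the forward and backward pairs of $\Omega$ in a loop. Each monomial $P_\lambda\bar P_\mu$ of degree $k$ arises from some cupless $p_0$. If $p$ has a cup, some loop has $r,r'>0$, and (9) has degree below $k$.

We now correct $|p_0\rangle$ to a traceless vector. Let $\mathcal E$ be the sum of $|{\rm cup}\rangle\langle{\rm cup}|$ over all $4k^2$ choices of a forward and a backward slot. Its terms are positive, so its null vectors are traceless. One term multiplies $|p\rangle$ by $N$ if its cup belongs to $p$. Otherwise it reconnects two pairs and yields $\pm|p'\rangle$, with $1\le c(p')\le c(p)+1$.

Apply this rule to formal combinations $b=\sum_pb_p\,p$, with the norm

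$$
\|b\|_*=\sum_p|b_p|\,(N/4k^2)^{c(p)} .
$$

Then $\mathcal E/N$ is the diagonal operator $2c(p)$ plus an operator of norm at most one. It maps everything into the span of the pairings with $c\ge1$. On that span it is invertible, with inverse of norm at most one. So there is a combination $u$ of pairings with cups such that $\mathcal E(p_0+u)=0$ and $\|u\|_*\le1$.

The vector $b=p_0+u$ is traceless, with $\|b\|_*\le2$, and

$$
h(P_\lambda\bar P_\mu)=\pm\langle\Omega|\rho(W)|b\rangle. \tag{10}
$$

The top-degree term in (10) is correct by (9). To check orthogonality, multiply the right side by the conjugate of a monomial of degree $k'<k$, also written in the form (9). The Haar average over $W$ projects onto the span of vectors in which each slot carrying $W$ is joined by a cup to a slot carrying $\bar W$ [15]. The vector $b$ has $2k$ forward slots, and only $2k'$ partners are available outside $b$. Some cup therefore lies within $b$, and the average vanishes.

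*Averaging over the gates:* For a gate $g$ of dimension $d_g$ and $\sigma\in S_{2k}$, let $|\sigma\rangle$ join each forward slot $a$ to the backward slot $\sigma(a)$ by a cup on $\mathbb C^{d_g}$. Let $|\sigma|$ be the least number of transpositions whose product is $\sigma$. We shall use

$$
\sum_{\sigma\in S_{2k}}z^{|\sigma|}=\prod_{i=1}^{2k-1}(1+iz)\le e^{2k^2z},\qquad z\ge0. \tag{11}
$$

The average over one gate is the projector $\sum_{\sigma,\sigma'}|\sigma\rangle\,{\rm Wg}_g(\sigma,\sigma')\langle\sigma'|$, where ${\rm Wg}_g$ inverts the Gram matrix $d_g^{\,2k-|\sigma^{-1}\sigma'|}$ [15]. By (11) and a Neumann series, the absolute row sums of the symmetric matrix ${\rm Wg}_g$ are at most

$$
\frac{d_g^{-2k}}{2-e^{2k^2/q}}\le d_g^{-2k}e^{4k^2/q}.
$$

There are at most $2L$ gates, and the $d_g$ in each layer multiply to $N$. The product of all these bounds is thus at most $2N^{-4k}$.

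Assigning permutations to all gates, we obtain

$$
\begin{aligned}
\mathbb E\langle\Omega|\rho(W)|b\rangle=\sum\;&\langle\Omega|\rho(G')|\sigma_{\mathcal B}\rangle\,{\rm Wg}_{\mathcal B}(\sigma_{\mathcal B},\pi_{\mathcal B})\,\langle\pi_{\mathcal B}|\pi_{\mathcal A}\rangle\\
&\times{\rm Wg}_{\mathcal A}(\pi_{\mathcal A},\sigma_{\mathcal A})\,\langle\sigma_{\mathcal A}|\rho(G)|b\rangle .
\end{aligned} \tag{12}
$$

To bound the outer factors, view vectors as operators on $(\mathbb C^N)^{\otimes2k}$. Then $|\sigma_{\mathcal A}\rangle$ and $|\sigma_{\mathcal B}\rangle$ are unitary operators, and $\rho(G)$ acts by unitary conjugation. A pairing with $2c$ cups is, up to permutations of slots, the identity on $2c$ slots times a rank-one operator of norm $N^{k-c}$. Its trace norm is $N^{k+c}$. Since $c\le k$, we get

$$
|\langle\Omega|\rho(G')|\sigma_{\mathcal B}\rangle|\le N^k,\qquad
|\langle\sigma_{\mathcal A}|\rho(G)|b\rangle|\le2(4k^2)^kN^k
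$$

for any $G$ and $G'$. The middle overlap factorizes over the sites:

$$
\langle\pi_{\mathcal B}|\pi_{\mathcal A}\rangle=N^{2k}\prod_xq^{-|\theta_x|},\qquad\theta_x=\pi_g^{-1}\pi_{g'},
$$

where $g\in\mathcal B$ and $g'\in\mathcal A$ are the gates containing $x$.

Now comes the cancellation. At fixed $\pi_{\mathcal B}$, the sum over $\pi_{\mathcal A}$ and $\sigma_{\mathcal A}$ in (12) gives the overlap of $|\pi_{\mathcal B}\rangle$ with $\mathbb E\,\rho(V_{\mathcal A}G)|b\rangle$, which is traceless. This overlap vanishes if some slot $a$ has the same image $\pi_g(a)$ for all $g\in\mathcal B$, because $|\pi_{\mathcal B}\rangle$ then contains a cup on $\mathbb C^N$. We discard such $\pi_{\mathcal B}$ and only then take absolute values. All powers of $N$ cancel, leaving

$$
|\mathbb E\,h(P_\lambda\bar P_\mu)|\le4(4k^2)^kZ,\qquad Z={\sum_\pi}'\prod_xq^{-|\theta_x|},
$$

where the prime denotes the remaining configurations.

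Choose a spanning tree of the gate graph and drop the factors of all other edges. A configuration is fixed by the permutation at one gate and by the $\theta_x$ on at most $L$ tree edges. In a remaining configuration, each of the $2k$ slots is moved by at least one of these $\theta_x$. A permutation $\theta$ moves at most $2|\theta|$ slots, so $\sum_{\rm tree}|\theta_x|\ge k$. For any $y\ge1$, (11) therefore gives

$$
Z\le(2k)!\;y^{-k}e^{2Lk^2y/q}.
$$

We take $y=q/(2Lk)$ and use $(2k)!\le2k^{2k}$. The result is the bound $8(8eLk^5/q)^k\le\delta_k$, which proves (8).

*A recursion for the low degrees:* To find the $Y_k$ we use the Calogero–Sutherland operator written in terms of traces, as in [16]. Let $z_i=e^{i\varphi_i}$ be the $n_0$ distinct eigenvalues, with density $w\propto\prod_{i<j}|z_i-z_j|^\beta$. Define

$$
\mathcal L=-\gamma\,w^{-1}\sum_i\partial_{\varphi_i}w\,\partial_{\varphi_i},
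$$

with $(\beta,n_0,\gamma)=(1,N,2)$ for $\eta=1$ and $(4,N/2,1)$ for $\eta=-1$. This operator is symmetric under $\mathbb E_\eta$.

The power sums $p_m=\sum_iz_i^m=(n_0/N)P_m$ satisfy, for $m>0$,

$$
\sum_{i\ne j}z_i^m\,\frac{z_i+z_j}{z_i-z_j}=(n_0-m)p_m+\sum_{l=1}^{m-1}p_lp_{m-l}.
$$

With $\partial_m=\partial/\partial P_m$, the chain rule then gives in both classes

$$
\mathcal L=\sum_{m>0}m\Big[(N+\eta m)P_m+\sum_{l=1}^{m-1}P_lP_{m-l}\Big]\partial_m+{\rm c.c.}+2\sum_{l,m\ne0}lm\,P_{l+m}\partial_l\partial_m. \tag{13}
$$

Here "c.c." repeats the first sum with the subscripts of $P$ and $\partial$ negated. The operator $\mathcal L$ does not raise the degree. Being symmetric, it preserves each space $h(\mathcal V_k)$.

Most of the degree-lowering terms in (13) disappear under Gaussian normal ordering. Put $\mathcal G=\exp\sum_{m>0}2m\,\partial_m\partial_{-m}$. Conjugation by $\mathcal G$ replaces $P_m$ by $P_m+2|m|\partial_{-m}$ for $m\neq0$. The degree-lowering terms of $\mathcal G\mathcal L\mathcal G^{-1}$, summed over $l,m>0$, are the following and their conjugates.

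- The term $\partial_m\partial_{-m}$, which is its own conjugate, has total coefficient $4m^2(N+\eta m)-4Nm^2=4\eta m^3$.
- The term $l(l+m)P_m\partial_{-l}\partial_{l+m}$ receives $4$ from the first sum and $-4$ from the last.
- The term $lm(l+m)\partial_{-l}\partial_{-m}\partial_{l+m}$ receives $4$ from the first sum. From the last sum it receives $4$ for two negative indices and $-8$ for indices of opposite sign.

Only the first kind survives. On $\mathcal V_j$ we thus have

$$
\mathcal G\mathcal L\mathcal G^{-1}=2Nj+\mathcal C+M,\qquad M=4\eta\sum_{m>0}m^3\partial_m\partial_{-m}, \tag{14}
$$

where $\mathcal C=C+{\rm c.c.}$ preserves the degree and

$$
C=\eta\sum_{m>0}m^2P_m\partial_m+\sum_{l,m>0}\big[(l+m)P_lP_m\partial_{l+m}+2lm\,P_{l+m}\partial_l\partial_m\big].
$$

The second and third terms of $C$ cut a trace and join two traces. The degree can be lowered only by $M$, which removes a pair $P_m\bar P_m$.

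Define linear maps $\ell_k$ into $\mathcal V_k$ by $\mathcal G^{-1}X=\sum_kh(\ell_kX)$. Since $\mathcal G^{-1}X_t=|P_t|^2-2t$, we have $Y_k=\ell_kX_t$ for $k\ge1$. The map $\ell_k$ is the identity on $\mathcal V_k$ and vanishes on lower degrees. Invariance of $h(\mathcal V_k)$ under $\mathcal L$ gives

$$
\ell_k(2Nj+\mathcal C+M)X=(2Nk+\mathcal C)\ell_kX,\qquad X\in\mathcal V_j .
$$

This can be written as $\ell_k=\ell_k^{(0)}+N^{-1}\Phi\ell_k$. Here $\ell_k^{(0)}$ extracts the part of degree $k$, and

$$
(\Phi\ell)X=\frac{\mathcal C\,\ell X-\ell(\mathcal C+M)X}{2(j-k)}\qquad(X\in\mathcal V_j,\ j>k), \tag{15}
$$

while $(\Phi\ell)X=0$ for $j\le k$. The iterates $\ell_k^{(n)}=\Phi^n\ell_k^{(0)}$ do not depend on $N$.

As a check, $k=0$ gives $\ell_0^{(1)}X_t=-2\eta t^2$ and $\ell_0^{(2)}X_t=2t^3$. These are the terms found from orbit pairs in [4] and [5].

*Convergence and growth in time:* For $m>0$ introduce oscillators by $P_m=\sqrt{2m}\,a_m^\dagger$ and $\partial_m=a_m/\sqrt{2m}$. The $P_\lambda$ with $|\lambda|=j$ span the space $\Lambda_j$ on which $\sum_mm\,a_m^\dagger a_m=j$. We identify $P_\lambda\bar P_\mu$ with the operator $|P_\lambda\rangle\langle P_\mu|$. We measure a polynomial by the sum of the trace norms of its homogeneous parts, so that $\|X_t\|=2t$.

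The squared length of $P_\lambda$ is at least $z_\lambda$, the order of the centralizer of a permutation of cycle type $\lambda$. Since $\sum_{|\lambda|=j}1/z_\lambda=1$, Cauchy's inequality shows that the moduli of the monomial coefficients of $X$ sum to at most $\|X\|$. Hence (8) implies

$$
|\mathbb E\,h(X)|\le\delta_k\|X\|,\qquad X\in\mathcal V_k,\quad 1\le k\le t. \tag{16}
$$

In this notation $\mathcal CX=CX+XC$ and $MX=2\eta\sum_mm^2a_mXa_m^\dagger$, with

$$
C=\eta\sum_mm^2a_m^\dagger a_m+\sqrt2\sum_{l,m}\sqrt{lm(l+m)}\,\big(a_l^\dagger a_m^\dagger a_{l+m}+{\rm h.c.}\big).
$$

For $u,v\in\Lambda_j$, Cauchy's inequality in $m$ gives

$$
\sum_m\sqrt{lm(l+m)}\,\big|\langle u,a_l^\dagger a_m^\dagger a_{l+m}v\rangle\big|\le j\sqrt l\,\|a_lu\|\,\|v\|. \tag{17}
$$

The sum of (17) over $l\le j$ is at most $j^2\|u\|\|v\|$. Also $\sum_mm^2a_m^\dagger a_m\le j^2$ on $\Lambda_j$. Thus $\|C\|\le(1+2\sqrt2)j^2<4j^2$ on $\Lambda_j$. Testing $M$ on rank-one operators gives $\|MX\|\le2j^2\|X\|$ on $\mathcal V_j$.

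Fix $1\le k<t$. Because $j/(j-k)\le k+1$ for $j>k$, the map $\Phi$, restricted to degrees at most $t$, has norm at most

$$
\alpha=9(k+1)t<N/2 .
$$

Therefore $\ell_k=\sum_nN^{-n}\ell_k^{(n)}$ converges.

We gain two further powers of $t$ from the fact that $X_t$ contains no short traces. Let $Q$ project onto the span of the $P_\lambda$ whose parts all exceed $k$. Only cuts lead out of the range of $Q$. If $v=Qv\in\Lambda_j$, each monomial in $u=(1-Q)Cv$ has at most two parts of size at most $k$. Hence $\sum_{l\le k}l\|a_lu\|^2\le2k\|u\|^2$.

Now sum (17) over $l\le k$, with a factor two for the exchange of $l$ and $m$. This gives

$$
\|u\|^2=\langle u,Cv\rangle\le2\sqrt2\,j\sqrt k\,\sqrt{2k}\,\|u\|\|v\| ,
$$

so $\|(1-Q)CQ\|\le4kj$. After division by $2(j-k)$, as in (15), such a step costs at most $\omega=2k(k+1)$, independently of $t$.

Consider three norms of $\ell_k^{(n)}$:

- $A_n$ is its norm on all $X$;
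- $B_n$ is its norm on those $X$ with $X=QX$ or $X=XQ$;
- $D_n$ is its norm on those $X$ with $X=QXQ$.

The operator $M$ preserves each of these conditions, since $a_mQ=Qa_mQ$. Multiplication by $C$ on one side preserves the condition on the other side. Splitting $CQ=QCQ+(1-Q)CQ$ in (15), and likewise its adjoint, gives

$$
A_n\le\alpha A_{n-1},\qquad B_n\le\alpha B_{n-1}+\omega A_{n-1},\qquad D_n\le\alpha D_{n-1}+2\omega B_{n-1}.
$$

Here $A_0=1$ and $B_0=D_0=0$, because $Q$ vanishes on $\Lambda_k$. It follows that $D_n\le n(n-1)\omega^2\alpha^{n-2}$. Since $X_t=QX_tQ$,

$$
\|\ell_k^{(n)}X_t\|\le2t\,n(n-1)\,\omega^2\alpha^{n-2}=O_{k,n}(t^{n-1}). \tag{18}
$$

*$N^{-3}$-contributions:* To reach a degree $1\le k<t$ from $X_t$, the recursion must apply $M$ at least once. Acting on $X_t$ itself, $M$ gives a constant. If only one of $P_t$ and $\bar P_t$ has been cut, it gives zero. Both traces must therefore be cut first, and

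$$
\ell_k^{(n)}X_t=0\qquad(n\le2).
$$

For $n=3$ the only possibility is one cut on each side, in either order, followed by the term $m=t-k$ of $M$. A cut turns $P_t$ into $t\sum_lP_lP_{t-l}$, whose derivative with respect to $P_{t-k}$ is $2tP_k$. Each of the three steps carries the factor $-1/[2(t-k)]$. Hence

$$
\ell_k^{(3)}X_t=-\frac{2\,(2t)^2\cdot4\eta(t-k)^3}{8(t-k)^3}\,X_k=-4\eta t^2X_k. \tag{19}
$$

By (18), the terms with $n\ge4$ have total norm $O(k^6t^3/N^4)$. Our hypothesis gives $\delta_k\le176\,(L/q)\,k^52^{1-k}$ for $k\le t$, so $\sum_{k\le t}k^6\delta_k=O(L/q)$. Averaging (7) over the gates and using (16) and (19), we find

$$
K(t)-K_\eta(t)=\mathbb E\,h(X_t)-\frac{4\eta t^2}{N^3}\sum_{k<t}\mathbb E\,h(X_k)+O\!\left(\frac{Lt^3}{qN^4}\right). \tag{20}
$$

The first term on the right has modulus at most $\delta_t$, and the sum is $O(L/q)$.

Equation (20) also holds with $t$ replaced by any $k<t$. It shows that $K(k)-K_\eta(k)=\mathbb E\,h(X_k)+O(Lk^2/(qN^3))$. We may therefore replace the sum in (20) by $\Gamma(t)$ within the stated error. This proves Result I.

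*Contributions of all orders:* Now let $F=F'=1$, with the geometry fixed. The overlaps of pairings in (12) are signed powers of $q$. The matrices ${\rm Wg}_g$ and the coefficients of $b$ are rational in $q$. Each $\mathbb E\,h(P_\lambda\bar P_\mu)$ of degree $k$ is therefore a rational function of $q$. It does not depend on $t$, and it is $O(q^{-k})$ by (8). From (7) we have

$$
K(t)-K_\eta(t)=\mathbb E\,h(X_t)+\sum_{k=1}^{t-1}\sum_{n\ge3}q^{-nL}\,\mathbb E\,h\big(\ell_k^{(n)}X_t\big).
$$

Consider the coefficient of $q^{-s}$ for $t>s$. The first term does not contribute. The double sum contributes only through the finitely many pairs $(k,n)$ with $nL+k\le s$. There are no such pairs for $s\le3L$. For larger $s$, each contributes $O(t^{n-1})=O(t^{s/L-1})$, by (18).

Finally, $K_\eta$ contains only powers of $1/N$. For $n\ge1$, the coefficient of $N^{-n}$ in (1) is

$$
2t(-\eta)^n\sum_{m=1}^t(2m-1)^{n-1}=\frac{(-2\eta)^n}{n}\,t^{n+1}+O(t^{n-1}).
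$$

This proves Result II.

The threshold $3L$ is optimal. Take an open chain with all $J_x=1$, two-site gates in the bulk and one-site gates at both ends, so that the gate graph is a path. A gate $A$ from the circular orthogonal ensemble of dimension $d$ has $\mathbb E\,A_{ij}\bar A_{kl}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(d+1)$. Each site then contributes $q^2$ if its two gates choose the same term, and $q$ otherwise. Hence

$$
K(1)=\frac{2(1+q^{-1})^{L-2}}{(1+q^{-2})^{L-1}} .
$$

For fixed $L\ge3$ and $t\ge2$ this gives $\Gamma=2(L-2)/q+O(q^{-2})$. So $c_{3L+1}(t)=-8(L-2)t^2$ for $t>3L+1$, whereas (1) has no term of that order.

*Conclusions and outlook:* The cubic law of [5] holds as a theorem for local many-body dynamics, together with the quartic term and in both time-reversal-invariant classes. For the two-layer circuit the agreement extends to every order of the expansion. Two mechanisms are responsible. The gates suppress orthogonal trace polynomials exponentially in their degree. The low degrees, which do retain information about the system, can reach $|P_t|^2$ only through two cuts and the removal of a pair of traces.

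The first system-dependent term is fixed by the short-time form factor, through $\Gamma$. It is proportional to $\tau^2$ times the second derivative of (2) at the origin. This is the shape that Kravtsov and Mirlin predicted for disordered conductors [17].

The results concern averages over the gates, and they require $q$ to grow with $t$. Result II is a statement about each coefficient, and we have not justified summing (6) at fixed $\tau>0$. That step, and the case of fixed $q$, would require a substitute for (8) at degrees far above $q$.
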